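\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pbmo}{\mathrm{PBMO}^{+}}
\newcommand{\no}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Forward-in-time extension and traces]{Extension domains and traces for parabolic forward-in-time BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the open subsets of the space time from which parabolic forward-in-time BMO functions extend with a bound on the seminorm, and we describe the traces of such functions on measurable sets. This gives forward-in-time counterparts of the theorems of Jones, Wolff and Garnett--Jones. The conditions are expressed through an action integral over time-directed curves. In every open set, this action is comparable to the length of the shortest parabolic Harnack chain, which answers a question of Myyryl\"ainen, Oikari and Saari.
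\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation and main results}
By a theorem of Jones \cite{Jones}, in the form given by Gehring and Osgood \cite{GO}, every BMO function on a domain $O\subset\R^n$ extends to $\R^n$ if and only if the quasihyperbolic distance of any two points $x,y\in O$ is at most
\begin{equation}\label{eq:GO}
K+K\log\Bigl(1+\frac{|x-y|}{\dist(\{x,y\},O^c)}\Bigr).
\end{equation}
These are the uniform domains. Wolff described the traces of BMO functions and Muckenhoupt weights on measurable sets (see \cite[Section IV.5]{GR} and \cite{Holden}), and Garnett and Jones \cite{GJ} determined the distance from a BMO function to $L^\infty$.

We solve these problems for the forward-in-time class $\pbmo$, which goes back to Moser \cite{Moser} and contains the negative logarithms of positive supersolutions to the heat equation and to doubly nonlinear equations. Myyryl\"ainen, Oikari and Saari \cite{MOS} recently characterized the rough domains on which $\pbmo$ functions are globally exponentially integrable. Their condition counts the cylinders in parabolic Harnack chains, and they asked for a curve based distance comparable to this count. Our starting point is such a distance.

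Fix $n\ge1$ and $p\in(1,\infty)$, and let $p'=p/(p-1)$. We write points of $\R^{n+1}$ as $z=(x_z,t_z)$ and set
\[
d(z,w)=\max(|x_z-x_w|,|t_z-t_w|^{1/p}),\qquad \delta_\Omega(z)=\dist_d(z,\Omega^c).
\]
For an open set $\Omega\subset\R^{n+1}$ and $z,w\in\Omega$, define
\begin{equation}\label{eq:action}
k_\Omega(z,w)=\inf_\gamma\int_{t_z}^{t_w}\Bigl(|\gamma'(\tau)|^{p'}+\frac1{\delta_\Omega(\gamma(\tau),\tau)^{p}}\Bigr)\,d\tau .
\end{equation}
The infimum is over absolutely continuous curves $\gamma:[t_z,t_w]\to\R^n$ whose graph joins $z$ to $w$ in $\Omega$. The integral is called the \emph{action} of $\gamma$. We put $k_\Omega(z,w)=\infty$ if $t_w\le t_z$ or if there is no such curve. For $\Omega=\R^{n+1}$ and $t_z<t_w$ we obtain the Gaussian exponent
\[
G(z,w)=\Bigl(\frac{|x_w-x_z|^p}{t_w-t_z}\Bigr)^{1/(p-1)}.
\]

Every non-increasing function of time has $\pbmo$ seminorm zero. Such a function may blow up arbitrarily fast, so we can only expect to extend to points that have data both in their past and in their future. We say that a measurable set $E\subset\Omega$ \emph{spans} $\Omega$ if for every $\zeta\in\Omega$ both sets
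\[
\{z\in E:k_\Omega(z,\zeta)<\infty\},\qquad\{w\in E:k_\Omega(\zeta,w)<\infty\}
\]
have positive measure. The remaining definitions are in Sections \ref{sec:setup} and \ref{sec:main}.

\begin{theorem}\label{thm:extension}
Let $\Omega\subset\Omega'\subset\R^{n+1}$ be open sets such that $\Omega$ spans $\Omega'$. The following conditions are equivalent.
\begin{itemize}
\item There is $C\ge1$ such that every $f$ with $\no{f}_{\pbmo(\Omega)}\le1$ is the restriction of a function $F$ with $\no{F}_{\pbmo(\Omega')}\le C$.
\item There is $K\ge1$ such that for all $z,w\in\Omega$ with $t_z<t_w$
\begin{equation}\label{eq:uniform}
k_\Omega(z,w)\le K\Bigl(1+k_{\Omega'}(z,w)+\log\Bigl(1+\frac{t_w-t_z}{\min(\delta_\Omega(z),\delta_\Omega(w))^p}\Bigr)\Bigr).
\end{equation}
\end{itemize}
The constants $C$ and $K$ depend only on each other, $n$ and $p$.
\end{theorem}

Every open set $\Omega$ spans the smallest open slab $\Omega'=\R^n\times I$ containing it. For this $\Omega'$, a straight segment shows that $k_{\Omega'}$ can be replaced by $G$ in \eqref{eq:uniform}. When the resulting condition holds, we call $\Omega$ an \emph{extension domain}. No connectivity or regularity is assumed in advance. These domains differ from their time-symmetric counterparts. For instance, the slanted strip $\{|x-t|<1\}\subset\R^2$ is an extension domain, while the vertical strip $\{|x|<1\}$ is not.

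We deduce the sufficiency of \eqref{eq:uniform} from a description of all traces. For a measurable function $f:E\to\R$ and $\lambda>0$, let
\[
J_\lambda(f;E,\Omega)=\sup_R\frac1{|R|^2}\int_{E\cap R}\int_{E\cap R}\exp\Bigl(\frac{f(w)-f(z)}{\lambda}-k_\Omega(z,w)\Bigr)\,dz\,dw .
\]
The supremum is over all $d$-balls $R\subset\R^{n+1}$, whether contained in $\Omega$ or not.

\begin{theorem}\label{thm:trace}
Let $\Omega\subset\R^{n+1}$ be open, let $E$ span $\Omega$ and let $f:E\to\R$ be measurable. Then
\begin{align}
\inf\{\no{F}_{\pbmo(\Omega)}:F=f\text{ on }E\}&\sim\inf\{\lambda>0:J_\lambda(f;E,\Omega)\le1\},\label{eq:wolff}\\
\inf\{\no{F}_{\pbmo(\Omega)}:F-f\in L^\infty(E)\}&\sim\inf\{\lambda>0:J_\lambda(f;E,\Omega)<\infty\},\label{eq:GJ}
\end{align}
with constants depending only on $n$ and $p$.
\end{theorem}

For $E=\Omega$, formula \eqref{eq:wolff} is a John--Nirenberg inequality valid up to the boundary of every open set, and \eqref{eq:GJ} gives the distance to $L^\infty$. The literal analogue of the Garnett--Jones formula is false for $\pbmo$; see Section \ref{sec:examples}.

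The next theorem answers the question from \cite{MOS}. Here $N_{\Omega,A}(z,w)$ is the counting function of that paper, minimized over the first and the last cylinder of the chain (Definition \ref{def:chain}).

\begin{theorem}\label{thm:chains}
Let $A=(A_1,A_2,A_3)$ with $A_1,A_3\ge2$ and $A_2>2$. For every open $\Omega\subset\R^{n+1}$ and all $z,w\in\Omega$,
\[
N_{\Omega,A}(z,w)\sim1+k_\Omega(z,w),
\]
with constants depending only on $n$, $p$ and $A$.
\end{theorem}

The method also extends parabolic Muckenhoupt weights without changing their exponent.

\begin{theorem}\label{thm:weights}
Let $1<q<\infty$ and let $E$ span $\R^{n+1}$. A measurable $\omega:E\to(0,\infty)$ is the restriction of a parabolic $A_q^+$ weight if and only if there are $s>1$ and $L\ge1$ such that
\begin{equation}\label{eq:weights}
\fint_{P^-}\omega^s1_E\,\Bigl(\fint_{P^++(y,0)}\omega^{s(1-q')}1_E\Bigr)^{q-1}\le\exp\Bigl(L\Bigl(1+\frac{|y|}{r(P)}\Bigr)^{p'}\Bigr)
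\end{equation}
for all parabolic cylinders $P$ and all $y\in\R^n$.
\end{theorem}

Jones extends a function by copying its averages from interior to exterior Whitney cubes. A $\pbmo$ function can drop by any amount inside a single Whitney cylinder, so such averages cannot be compared in both directions. We follow Wolff's route through factorization of weights instead, with three new ingredients. First, we turn a curve into a Harnack chain by averaging it with respect to its action parameter. Second, we prove weighted bounds for a maximal operator with the kernel $e^{-Lk_\Omega}$. The triangle inequality for $k_\Omega$ allows us to use the classical Coifman--Rochberg lemma for this operator. Third, we control the near minimizers of \eqref{eq:action} under condition \eqref{eq:uniform} and deduce that $\partial\Omega$ is porous, even though $\Omega$ need not have interior corkscrews.

\subsection*{Literature on extension problems and time-directed BMO}
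Gotoh \cite{Gotoh} proved the stationary extension theorem for a pair of domains, and Kurki and Mudarra \cite{KuMu} proved Wolff's theorem in metric measure spaces. Action integrals appear in the Harnack inequalities of Li and Yau \cite{LY} and Auchmuty and Bao \cite{AB}, and \eqref{eq:action} is modelled on them.

The local parabolic John--Nirenberg inequality is treated in \cite{Moser,Aimar,KMY}, and global integrability in \cite{Saari,KMY,MOS}. Parabolic weights and their factorization in the whole space time are due to Kinnunen and Saari \cite{KS}; see also \cite{KM} and the recent papers \cite{KYY,LMV}. We know of no earlier characterization of extension domains or traces for these classes.

\subsection*{Plan of the paper}
Section \ref{sec:setup} compares curves with chains and proves Theorem \ref{thm:chains}. Section \ref{sec:main} reduces the other theorems to four lemmas, which are proved in Sections \ref{sec:JN}--\ref{sec:necessity}. Section \ref{sec:examples} contains examples.

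\section{Geometric set-up}\label{sec:setup}

We write $\nu=n+p$. The letter $D$ without a subscript denotes a constant that may change from line to line. Unless stated otherwise, it and the constants implicit in $\lesssim$ and $\sim$ have the dependencies of the statement being proved.

A \emph{cylinder} is an open $d$-ball $P=B(z,r)$. Its radius is $r(P)=r$, its measure is a fixed multiple of $r^\nu$, and $aP=B(z,ar)$. As in \cite{MOS}, we put
\[
P^\pm=P\pm(0,3r^p),\qquad\widetilde P=\operatorname{conv}(P^-\cup P^+),\qquad a\widetilde P=\widetilde{aP}.
\]

We record three elementary properties of the action. Concatenation of curves gives
\begin{equation}\label{eq:triangle}
k_\Omega(z,w)\le k_\Omega(z,\zeta)+k_\Omega(\zeta,w).
\end{equation}
Next, $k_\Omega$ is upper semicontinuous on $\Omega\times\Omega$. Indeed, the endpoints of a curve can be moved by an affine change of time and the addition of an affine function, and the action varies continuously under small changes of this kind. Finally, let
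\[
X^\pm(z,\rho)=\{\zeta\in B(z,\rho):\pm(t_\zeta-t_z)>\rho^p/2\}.
\]
These sets have measure $|B(z,\rho)|/4$. If $\rho\le\delta_\Omega(z)/2$, straight segments show that
\begin{equation}\label{eq:local}
k_\Omega(z,\cdot)\le D\ \text{ on }X^+(z,\rho),\qquad k_\Omega(\cdot,z)\le D\ \text{ on }X^-(z,\rho),
\end{equation}
where $D=D(p)$.

\begin{definition}[FIT chains \cite{MOS}]\label{def:chain}
Let $A$ be as in Theorem \ref{thm:chains}. A cylinder $P$ is \emph{admissible} if $A_3\widetilde P\subset\Omega$. A pair of cylinders $(P,Q)$ is a \emph{link} if
\[
A_1^{-1}\le|Q|/|P|\le A_1,\qquad|P^+\cap Q^-|\ge|P\cup Q|/A_2 .
\]
A \emph{chain} is a sequence $(P_1,\dots,P_N)$ of admissible cylinders in which consecutive members form links. We let $N_{\Omega,A}(z,w)$ be the infimum of $N$ over all chains with $z\in P_1^-$ and $w\in P_N^+$.
\end{definition}

The value $A_2=2$ has to be excluded. The two members of a link are disjoint, so $A_2=2$ would force $P^+=Q^-$, and chains could not move in space.

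If $P$ is admissible, then $\delta_\Omega\ge r(P)$ on $\widetilde P$. A segment between the centre of $P$ and a point of $P^\pm$ therefore has action at most $5$, and
\begin{equation}\label{eq:ten}
k_\Omega\le10\quad\text{on }P^-\times P^+ .
\end{equation}
By \eqref{eq:triangle}, $k_\Omega\le10N$ on $P_1^-\times P_N^+$ for every chain. This is one half of Theorem \ref{thm:chains}. The next lemma is the other half. Its difficulty is that the speed of a curve can change abruptly, whereas the radii in a chain must vary slowly.

\begin{lemma}\label{lem:curve}
If $k_\Omega(z,w)<\infty$, there is a chain $(P_1,\dots,P_N)$ with $N\le D(n,p,A)(1+k_\Omega(z,w))$ such that $z$ is the centre of $P_1^-$, $B(w,r(P_N)/2)\subset P_N^+$, and $6r(P_j)^p\le t_w-t_z$ for all $j$.
\end{lemma}

\begin{proof}
We use a small parameter $\eta>0$ and a second parameter $\kappa>0$, small in terms of $\eta$. Both depend only on $n$, $p$ and $A$.

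\textit{Step 1.} Take a curve from $z$ to $w$ with action at most $k_\Omega(z,w)+1$. Cut it into $N\lesssim\varepsilon^{-1}(1+k_\Omega(z,w))$ non-degenerate arcs of action at most $\varepsilon<1$. Denote the endpoints of the arcs by $\zeta_j=(x_j,t_j)$, $0\le j\le N$, and put $\ell_j=t_j-t_{j-1}$ and $\delta_j=\delta_\Omega(\zeta_j)$.

By H\"older's inequality, the $j$th arc has spatial diameter at most $\varepsilon^{1/p'}\ell_j^{1/p}$, so its $d$-diameter is $\ell_j^{1/p}$. It also contains a point at which $\delta_\Omega^p\ge\ell_j/\varepsilon$. For $\varepsilon$ small in terms of $\kappa$, it follows that
\begin{equation}\label{eq:nodes}
\begin{gathered}
|x_j-x_{j-1}|\le\kappa\ell_j^{1/p},\qquad\ell_j^{1/p}\le\kappa\min(\delta_{j-1},\delta_j),\\
\max(\delta_{j-1},\delta_j)\le(1+\kappa)\min(\delta_{j-1},\delta_j).
\end{gathered}
\end{equation}
Extend the points $\zeta_j$ and the numbers $\delta_j$ to all $j\in\Z$ by the reflections
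\[
\zeta_{-j}=2\zeta_0-\zeta_j,\quad\zeta_{N+j}=2\zeta_N-\zeta_{N-j},\quad\delta_{-j}=\delta_j,\quad\delta_{N+j}=\delta_{N-j}.
\]
Then \eqref{eq:nodes} holds for every $j\in\Z$.

\textit{Step 2.} Let $\varphi_i=c_\eta(1+\eta)^{-|i|}$ with $\sum_{i\in\Z}\varphi_i=1$, and define
\[
\bar\zeta_j=(\bar x_j,\bar t_j)=\sum_i\varphi_i\zeta_{j+i},\qquad\bar\ell_j=\bar t_j-\bar t_{j-1}=\sum_i\varphi_i\ell_{j+i}.
\]
By symmetry, $\bar\zeta_0=z$ and $\bar\zeta_N=w$. The form of $\varphi$ and Jensen's inequality give
\begin{equation}\label{eq:smooth}
(1+\eta)^{-1}\le\bar\ell_{j+1}/\bar\ell_j\le1+\eta,\qquad|\bar x_j-\bar x_{j-1}|\le\kappa\bar\ell_j^{\,1/p}.
\end{equation}
From \eqref{eq:nodes} we get $\ell_{j+i}^{1/p}\le\kappa(1+\kappa)^{|i|}\delta_j$ and $d(\zeta_{j+i},\zeta_j)\le\kappa|i|(1+\kappa)^{|i|}\delta_j$. Assume that $(1+\kappa)^{2p}\le1+\eta$. Summing these bounds and their $p$th powers against $\varphi_i$, we obtain
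\begin{equation}\label{eq:close}
\bar\ell_j^{\,1/p}+d(\bar\zeta_j,\zeta_j)\le D(p,\eta)\kappa\delta_j .
\end{equation}

\textit{Step 3.} For $1\le j\le N$, let $P_j$ be the cylinder of radius $r_j=(\bar\ell_j/6)^{1/p}$ for which $P_j^-$ is centred at $\bar\zeta_{j-1}$. If $\kappa$ is small, then \eqref{eq:close} gives $A_3\widetilde P_j\subset B(\zeta_j,\delta_j)\subset\Omega$.

The centre of $P_j^+$ is $(\bar x_{j-1},\bar t_j)$. It lies within distance $6\kappa r_j$ of $\bar\zeta_j$, which is the centre of $P_{j+1}^-$ when $j<N$. Together with \eqref{eq:smooth}, this shows that
\[
\frac{|P_{j+1}|}{|P_j|}\to1,\qquad\frac{|P_j^+\cap P_{j+1}^-|}{|P_j|+|P_{j+1}|}\to\frac12
\]
uniformly as $\eta,\kappa\to0$. Since $A_2>2$, we have a chain when the parameters are small. The remaining assertions follow from $6\kappa\le1/2$ and $\sum_{j=1}^N\bar\ell_j=t_w-t_z$.
\end{proof}

In this chain, $d(z,w)\lesssim\sum_jr_j\le D^N\min_jr_j$. This has the following consequence.

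\begin{corollary}\label{cor:stable}
There is $D_1=D_1(n,p,A)\ge1$ with the following property. Let $m\ge1$, suppose that $k_\Omega(z,w)\le m$, and put
\[
\varrho=\varrho_m(z,w):=e^{-D_1m}d(z,w).
\]
Then the chain of Lemma \ref{lem:curve} satisfies $10N\le D_1m$, $B(z,\varrho)\subset P_1^-$ and $B(w,\varrho)\subset P_N^+$. In particular, $\min(\delta_\Omega(z),\delta_\Omega(w))\ge\varrho$, and $k_\Omega\le D_1m$ on $B(z,\varrho)\times B(w,\varrho)$.
\end{corollary}

\section{The main line of the proof}\label{sec:main}

\begin{definition}
The class $\pbmo(\Omega)$ consists of the $f\in L^1_{\mathrm{loc}}(\Omega)$ for which
\begin{equation}\label{eq:pbmo}
\no{f}_{\pbmo(\Omega)}=\sup_{\widetilde P\subset\Omega}\ \inf_{c\in\R}\Bigl(\fint_{P^+}(f-c)_++\fint_{P^-}(c-f)_+\Bigr)<\infty .
\end{equation}
\end{definition}

We use two known facts about this class.
\begin{itemize}
\item[(F1)] \emph{The local John--Nirenberg inequality} \cite{Aimar,KMY}. There are $\theta\ge2$, $\varepsilon_0>0$ and $D_0\ge1$, depending only on $n$ and $p$, such that $\no{f}_{\pbmo(\Omega)}\le1$ and $\theta\widetilde P\subset\Omega$ imply
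\[
\fint_{P^-}e^{-\varepsilon_0f}\fint_{P^+}e^{\varepsilon_0f}\le D_0 .
\]
\item[(F2)] \emph{The local-to-global property} \cite[Section 5]{Saari}, \cite[Section 3]{MOS}. Restricting the supremum in \eqref{eq:pbmo} to cylinders with $\theta\widetilde P\subset\Omega$ changes it at most by a factor depending on $n$, $p$ and $\theta$.
\end{itemize}
From now on $A=(4,4,\theta)$, so that $D_1$ depends only on $n$ and $p$.

For $1<q<\infty$ and a measurable $v:\Omega\to(0,\infty)$, set
\[
[v]_{q,\Omega}=\sup_{P\text{ admissible}}\fint_{P^-}v\,\Bigl(\fint_{P^+}v^{1-q'}\Bigr)^{q-1}.
\]
The condition $[v]_{q,\R^{n+1}}<\infty$ defines the class $A_q^+$ of \cite{KS}, which does not depend on the choice of the positive time lag \cite[Theorem 3.1]{KM}.

If $(P,Q)$ is a link, H\"older's inequality on $P^+\cap Q^-$ gives $1\le4^q\fint_{Q^-}v\,(\fint_{P^+}v^{1-q'})^{q-1}$. Hence $\fint_{P^-}v\le4^q[v]_{q,\Omega}\fint_{Q^-}v$ when $P$ is admissible, and every chain satisfies
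\begin{equation}\label{eq:chain}
\fint_{P_1^-}v\,\Bigl(\fint_{P_N^+}v^{1-q'}\Bigr)^{q-1}\le\bigl(4^q[v]_{q,\Omega}\bigr)^N .
\end{equation}
The following condition retains the part of this information that can be seen on a subset.

\begin{definition}
Let $E\subset\Omega$ be measurable and $L,\Lambda\ge1$. A measurable $v:E\to(0,\infty)$ satisfies the \emph{testing condition} $T_q(L,\Lambda)$ if
\[
\fint_{B(z,\varrho)}v1_E\,\Bigl(\fint_{B(w,\varrho)}v^{1-q'}1_E\Bigr)^{q-1}\le\Lambda e^{Lm},\qquad\varrho=\varrho_m(z,w),
\]
whenever $m\ge1$, $z,w\in\Omega$ and $k_\Omega(z,w)\le m$.
\end{definition}

The radii in Lemma \ref{lem:curve} are at most $d(z,w)=e^{D_1m}\varrho$. Thus \eqref{eq:chain} and Corollary \ref{cor:stable} show that
\begin{equation}\label{eq:AtoT}
[v]_{q,\Omega}\le C\quad\Longrightarrow\quad v\text{ satisfies }T_q(L,1)\text{ on }\Omega\text{ with }L=L(n,p,q,C).
\end{equation}

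The first lemma integrates \eqref{eq:AtoT} over all pairs of points. It is proved in Section \ref{sec:JN}.

\begin{lemma}\label{lem:JN}
There is $D_2=D_2(n,p)$ such that $J_{D_2}(f;\Omega,\Omega)\le1$ whenever $\Omega$ is open and $\no{f}_{\pbmo(\Omega)}\le1$.
\end{lemma}

The second lemma is a converse to \eqref{eq:AtoT}. It is proved in Section \ref{sec:construction}.

\begin{lemma}\label{lem:construction}
Let $E$ span $\Omega$, let $q,s\in(1,\infty)$, and suppose that $\omega:E\to(0,\infty)$ is such that $\omega^s$ satisfies $T_q(L,\Lambda)$. Then there is a weight $W$ on $\Omega$ with $W,W^{1-q'}\in L^1_{\mathrm{loc}}(\Omega)$ and
\[
[W]_{q,\Omega}\le D(n,p,q,s,L),\qquad\no{\log(W/\omega)}_{L^\infty(E)}\le D(n,p,q,s,L,\Lambda).
\]
\end{lemma}

The first bound does not involve $\Lambda$. This is what yields \eqref{eq:GJ}.

\begin{proof}[Proof of Theorem \ref{thm:trace}]
If $\no{F}_{\pbmo(\Omega)}<\lambda$, then $J_{D_2\lambda}(F;\Omega,\Omega)\le1$ by Lemma \ref{lem:JN}. Hence $J_{D_2\lambda}(f;E,\Omega)$ is at most $1$ if $F=f$ on $E$, and it is finite if $F-f\in L^\infty(E)$. This proves both inequalities $\gtrsim$.

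For the converse, we may assume by homogeneity that $J:=J_1(f;E,\Omega)<\infty$. Let $z,w,m,\varrho$ be as in Corollary \ref{cor:stable}. Choosing $R=B(z,2d(z,w))$ in the definition of $J$, we find
\[
\fint_{B(z,\varrho)}e^{-f}1_E\fint_{B(w,\varrho)}e^f1_E\le4^\nu Je^{(2\nu+1)D_1m}.
\]
Apply Lemma \ref{lem:construction} with $\omega=e^{-f/2}$, $q=s=2$ and $L=(2\nu+1)D_1$, and put $F=-2\log W$. For an admissible $P$, the constant $c=2\log\fint_{P^+}W^{-1}$ satisfies
\[
\fint_{P^+}e^{(F-c)/2}=1,\qquad\fint_{P^-}e^{(c-F)/2}\le[W]_{2,\Omega}\le D(n,p).
\]
By (F2), $\no{F}_{\pbmo(\Omega)}\le D(n,p)$. Since $F-f\in L^\infty(E)$, we obtain \eqref{eq:GJ}. If $J\le1$, then also $\no{F-f}_{L^\infty(E)}\le D(n,p)$. Redefining $F$ to be $f$ on $E$ proves \eqref{eq:wolff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Assume \eqref{eq:weights}, and let $t_z<t_w$ and $G(z,w)\le m$ with $m\ge1$. Let $P$ be the cylinder with $6r(P)^p=t_w-t_z$ for which $P^-$ is centred at $z$, and let $y=x_w-x_z$. Then $P^++(y,0)$ is centred at $w$ and $(|y|/r(P))^{p'}\lesssim m$. By Lemma \ref{lem:curve} and Corollary \ref{cor:stable}, $\varrho\le r(P)\le e^{D_1m}\varrho$ for $\varrho=\varrho_m(z,w)$. Therefore $\omega^s$ satisfies a testing condition. We take $W$ from Lemma \ref{lem:construction} and redefine it to be $\omega$ on $E$.

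Conversely, let $W\in A_q^+$. Then $W^s\in A_q^+$ for some $s>1$. This follows from the reverse H\"older inequality \cite[Theorem 5.2]{KS}, applied to $W$ and, with time reversed, to $W^{1-q'}$, together with the independence of the time lag. Let $r=r(P)$ and $m=D(1+|y|/r)^{p'}$ with $D$ large. On $P^-\times(P^++(y,0))$ we have $G\le m$ and $r\le d\le mr$. Cover each of these two cylinders by at most $De^{\nu D_1m}$ cylinders of radius $e^{-D_1m}r$ centred in it. Applying \eqref{eq:AtoT} for $W^s$ to each pair of centres and summing gives \eqref{eq:weights}.
\end{proof}

To apply Theorem \ref{thm:trace} to an open subset, we have to integrate the logarithmic term of \eqref{eq:uniform}. The next lemma, proved in Section \ref{sec:layer}, makes this possible.

\begin{lemma}\label{lem:layer}
Let $\Omega\subset\Omega'$ satisfy \eqref{eq:uniform}. There are $\alpha,D>0$, depending only on $n$, $p$ and $K$, such that for every cylinder $R$
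\[
\int_{R\cap\Omega}\Phi_R^\alpha\le D|R|,\qquad\text{where}\quad\Phi_R(z)=1+\frac{\min(\delta_{\Omega'}(z),r(R))}{\delta_\Omega(z)} .
\]
\end{lemma}

We also need a normalization. The measure $e^{-k_\Omega}\,dz\,dw$ has mass at most $|R|^2/2$ on $(E\cap R)^2$. By H\"older's inequality, for $\Lambda\ge1$,
\begin{equation}\label{eq:normalize}
J_\lambda(f;E,\Omega)\le\Lambda\quad\Longrightarrow\quad J_{\lambda\log_2(2\Lambda)}(f;E,\Omega)\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
Assume \eqref{eq:uniform} and let $\no{f}_{\pbmo(\Omega)}\le1$. Fix a cylinder $R$ and $z,w\in R\cap\Omega$ with $k':=k_{\Omega'}(z,w)<\infty$. By Corollary \ref{cor:stable} in $\Omega'$ and the bound $d(z,w)\le2r(R)$,
\[
(t_w-t_z)^{1/p}\le d(z,w)\le e^{D_1(1+k')}\min(\delta_{\Omega'}(z),\delta_{\Omega'}(w),r(R)).
\]
Consequently \eqref{eq:uniform} implies, for some $K'=K'(n,p,K)\ge2$,
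\[
k_\Omega(z,w)\le K'\bigl(1+k'+\log\Phi_R(z)+\log\Phi_R(w)\bigr).
\]
Put $\beta=\min(1,\alpha/2)/K'\le1/2$ and $\Delta=(f(w)-f(z))/D_2$. Then
\[
e^{\beta\Delta-k'}\le e\,\bigl(e^{\Delta-k_\Omega(z,w)}\bigr)^\beta\bigl(\Phi_R(z)^\alpha\Phi_R(w)^\alpha\bigr)^{1-\beta},
\]
and this is trivially true when $k'=\infty$. H\"older's inequality and Lemmas \ref{lem:JN} and \ref{lem:layer} give $J_{D_2/\beta}(f;\Omega,\Omega')\le D(n,p,K)$. By \eqref{eq:normalize} and \eqref{eq:wolff}, $f$ has an extension to $\Omega'$ with seminorm at most $D(n,p,K)$.

The converse is Lemma \ref{lem:necessity}.
\end{proof}

\section{Proof of Lemma \ref{lem:JN}: A two-point John--Nirenberg inequality}\label{sec:JN}

By (F1) and \eqref{eq:AtoT}, the weight $v=e^{-\varepsilon_0f}$ satisfies $T_2(L,1)$ with $L=L(n,p)\ge1$. Fix a cylinder $R$ of radius $r$. For integers $m\ge1$ and $j\ge0$, let $Z_{m,j}$ be the set of pairs $(z,w)\in(R\cap\Omega)^2$ with
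\[
m-1\le k_\Omega(z,w)<m,\qquad2^{-j}r<d(z,w)\le2^{1-j}r .
\]
These sets exhaust the pairs in $(R\cap\Omega)^2$ with finite $k_\Omega$.

Fix $m$ and $j$, and put $\rho=2^{-j}re^{-D_1m}$. Tile $\R^{n+1}$ by congruent boxes of $d$-diameter less than $\rho$ and measure comparable to $\rho^\nu$. Suppose that a product $X\times Y$ of two boxes contains a point $(z,w)\in Z_{m,j}$. Since $\rho<\varrho_m(z,w)\le2\rho$, both boxes lie in $\Omega$, and the testing condition gives $\fint_Xv\fint_Yv^{-1}\lesssim e^{Lm}$. With $\beta=1/(2L)$, Jensen's inequality yields
\[
\int_Xv^\beta\int_Yv^{-\beta}\lesssim e^{m/2}|X||Y| .
\]
The products in question are disjoint and lie in $\{(z,w):z\in2R,\ d(z,w)\le2^{2-j}r\}$. This set has measure at most $D2^{-j\nu}|R|^2$. Therefore
\[
\int_{R\cap\Omega}\int_{R\cap\Omega}e^{\beta\varepsilon_0(f(w)-f(z))-k_\Omega(z,w)}\,dz\,dw\lesssim\sum_{m\ge1}\sum_{j\ge0}e^{-m/2}2^{-j\nu}|R|^2\lesssim|R|^2 .
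\]
The lemma follows from \eqref{eq:normalize}.\qed

\section{Proof of Lemma \ref{lem:construction}: Construction of the extension}\label{sec:construction}

Let $M$ be the centred Hardy--Littlewood maximal operator over cylinders. For $g\ge0$ on $E$, extended by zero, and $\zeta\in\Omega$, define
\[
M^+g(\zeta)=M\bigl(ge^{-Lk_\Omega(\zeta,\cdot)}\bigr)(\zeta),\qquad M^-g(\zeta)=M\bigl(ge^{-Lk_\Omega(\cdot,\zeta)}\bigr)(\zeta).
\]
Both functions are lower semicontinuous, by Fatou's lemma and the upper semicontinuity of $k_\Omega$. By \eqref{eq:local} and the Lebesgue differentiation theorem,
\begin{equation}\label{eq:lower}
g\le D(n,p,L)M^\pm g\quad\text{a.e. on }E .
\end{equation}

We first prove weighted bounds on $E$. The measure $\omega1_E\,dz$ need not be doubling. To compensate, we sort the cylinders by the size of the weight and cover each class separately.

\begin{proposition}\label{prop:maximal}
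If $s>1$ and $\omega^s$ satisfies $T_q(L,\Lambda)$, then $M^+$ is bounded on $L^q(E,\omega)$ and $M^-$ is bounded on $L^{q'}(E,\omega^{1-q'})$. The norms are bounded in terms of $n,p,q,s,L$ and $\Lambda$.
\end{proposition}

\begin{proof}
For an integer $m\ge1$, set
\begin{gather*}
Y_m(z,\rho)=\{w\in E:\rho/2<d(z,w)<\rho,\ k_\Omega(z,w)<m\},\\
M_mg(z)=\sup_{\rho>0}\rho^{-\nu}\int_{Y_m(z,\rho)}g .
\end{gather*}
Splitting balls into dyadic annuli gives $M^+g\lesssim\sum_me^{-Lm}M_mg$. The operators $M_m$ are uniformly bounded on $L^\infty$. Since $s>1$, we can choose $a\in(1,q)$ and $\eta\in(0,1)$ with $(1+\eta)/(a-1)\le s/(q-1)$. We claim that
\begin{equation}\label{eq:weak}
\omega(\{z\in E:M_mg(z)>1\})\lesssim e^{Lm}\int_Eg^a\omega .
\end{equation}
By homogeneity and Marcinkiewicz interpolation, $M_m$ then has norm at most $De^{Lm/q}$ on $L^q(E,\omega)$, and summing in $m$ bounds $M^+$. After reversing time, $\omega^{s(1-q')}$ satisfies the testing inequality with exponent $q'$ and right-hand side $(\Lambda e^{Lm})^{q'-1}$. Since $(q'-1)/q'=1/q$, the same argument bounds $M^-$.

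It remains to prove \eqref{eq:weak}. We may assume that its right-hand side is finite.

\textit{Step 1.} Let $z\in E$ be a density point of $E$ with $M_mg(z)>1$. Choose $\rho$ such that $Y=Y_m(z,\rho)$ satisfies $\int_Yg>\rho^\nu$. Put $\varrho=e^{-D_1m}\rho/2$ and $B_z=B(z,\varrho)$. We cover $Y$ by at most $D(\rho/\varrho)^\nu$ cylinders $B(w,\varrho)$ with $w\in Y$. For these points $\varrho<\varrho_m(z,w)<2\varrho$, so the testing condition gives
\[
\fint_{B_z}\omega^s1_E\,\Bigl(\rho^{-\nu}\int_Y\omega^{-s/(q-1)}\Bigr)^{q-1}\lesssim e^{Lm}.
\]
Both factors are positive, and hence both are finite. Let $\ell=\ell(z)$ be the integer with $2^{\ell-1}<(\fint_{B_z}\omega^s1_E)^{1/s}\le2^\ell$. Then
\begin{equation}\label{eq:level}
\omega(B_z\cap E)\le2^\ell|B_z|,\qquad\rho^{-\nu}\int_Y(2^\ell/\omega)^{s/(q-1)}\lesssim e^{Lm/(q-1)}.
\end{equation}

\textit{Step 2.} On $E$, define $\psi_\ell=\min(2^{-\ell}\omega,2^\ell/\omega)^\eta$. Then $\sum_{\ell\in\Z}\psi_\ell\lesssim1$, and the choice of $a$ and $\eta$ gives
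\[
\Bigl(\frac{2^\ell}{\omega\psi_\ell}\Bigr)^{1/(a-1)}\le1+\Bigl(\frac{2^\ell}{\omega}\Bigr)^{s/(q-1)}.
\]
Let $h_\ell=g^a\omega\psi_\ell1_E$. By H\"older's inequality, \eqref{eq:level} and $a<q$,
\begin{equation}\label{eq:holder}
1<\Bigl(\rho^{-\nu}\int_Yg\Bigr)^a\lesssim e^{Lm}2^{-\ell}\rho^{-\nu}\int_{B(z,\rho)}h_\ell .
\end{equation}
In particular, $Mh_\ell\gtrsim2^\ell e^{-Lm}$ on $B_z$.

\textit{Step 3.} Fix $\ell$. By \eqref{eq:holder}, the cylinders $B_z$ with $\ell(z)=\ell$ have bounded radii. The five covering lemma gives countably many of them, say $B_i$, that cover all these points $z$ and for which the cylinders $\frac15B_i$ are disjoint. By \eqref{eq:level} and the unweighted weak type $(1,1)$ inequality for $M$,
\[
\sum_i\omega(B_i\cap E)\lesssim2^\ell\Bigl|\bigcup_i\tfrac15B_i\Bigr|\lesssim e^{Lm}\int_Eg^a\omega\psi_\ell .
\]
Summing over $\ell$ proves \eqref{eq:weak}.
\end{proof}

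\begin{proof}[Proof of Lemma \ref{lem:construction}]
Put $b=(1+s)/2$ and $\sigma=\omega^b$. Proposition \ref{prop:maximal} applies to $\sigma$, with $s/b>1$ in place of $s$.

\textit{Step 1.} We factorize $\sigma$ on $E$ by the iteration of Coifman, Jones and Rubio de Francia \cite{CJR}. For $h\ge0$, let
\[
Sh=\bigl(\sigma^{1/q}M^+(h^{q'}\sigma^{-1/q})\bigr)^{1/q'}+\bigl(\sigma^{-1/q}M^-(h^q\sigma^{1/q})\bigr)^{1/q}.
\]
This operator is positively homogeneous, and it is countably subadditive by Minkowski's inequality. By Proposition \ref{prop:maximal}, its norm on $L^{qq'}(E)$ is at most some $D_S=D_S(n,p,q,s,L,\Lambda)$. Take a positive $h_0\in L^{qq'}(E)$ and let $h=\sum_{j\ge0}(2D_S)^{-j}S^jh_0$. Then $0<h<\infty$ and $Sh\le2D_Sh$ almost everywhere on $E$. Set
\[
u_-=h^q\sigma^{1/q},\qquad u_+=h^{q'}\sigma^{-1/q}.
\]
We have $\sigma=u_-u_+^{1-q}$. The bound for $Sh$ and \eqref{eq:lower} give $M^\pm u_\pm\sim u_\pm$ almost everywhere on $E$. On $\Omega$, define
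\[
U_\pm=(M^\pm u_\pm)^{1/b},\qquad W=U_-U_+^{1-q}.
\]
Then $W\sim\omega$ almost everywhere on $E$, with the asserted dependence of the constants.

\textit{Step 2.} We show that $U_\pm$ are locally integrable and locally bounded away from zero. We use the Coifman--Rochberg inequality \cite{CR}, which holds for every doubling measure: for $g\ge0$, a cylinder $B$ and any $w\in B$,
\begin{equation}\label{eq:CR}
\fint_B(Mg)^{1/b}\le D(n,p,b)\,Mg(w)^{1/b}.
\end{equation}
For $w\in\Omega$, put $g_w=u_-e^{-Lk_\Omega(\cdot,w)}$, so that $Mg_w(w)=M^-u_-(w)$. If $k_\Omega(\zeta,w)<\infty$, then \eqref{eq:triangle} gives
\begin{equation}\label{eq:freeze}
M^-u_-(\zeta)\le e^{Lk_\Omega(\zeta,w)}Mg_w(\zeta).
\end{equation}

Fix $\zeta_0\in\Omega$. Since $E$ spans $\Omega$, there is $w\in E$ with $k_\Omega(\zeta_0,w)<\infty$ and $M^-u_-(w)<\infty$. By upper semicontinuity, $k_\Omega(\cdot,w)$ is bounded near $\zeta_0$. Applying \eqref{eq:freeze}, and then \eqref{eq:CR} on a cylinder containing $\zeta_0$ and $w$, shows that $U_-$ is integrable near $\zeta_0$.

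The other half of the spanning condition gives $U_-(\zeta_0)>0$. By lower semicontinuity, $U_-$ is bounded away from zero near $\zeta_0$. The same arguments with time reversed apply to $U_+$. Hence $W$ and $W^{1-q'}=U_-^{1-q'}U_+$ are locally integrable.

\textit{Step 3.} Let $P$ be admissible and $w\in P^+$. By \eqref{eq:ten} and \eqref{eq:freeze}, $M^-u_-\le e^{10L}Mg_w$ on $P^-$. Applying \eqref{eq:CR} on $4P$, and arguing symmetrically for $U_+$, we obtain
\[
\fint_{P^-}U_-\le D\inf_{P^+}U_-,\qquad\fint_{P^+}U_+\le D\inf_{P^-}U_+,
\]
where $D=D(n,p,s,L)$. Therefore
\[
\fint_{P^-}W\Bigl(\fint_{P^+}W^{1-q'}\Bigr)^{q-1}\le\frac{\fint_{P^-}U_-}{\inf_{P^+}U_-}\Bigl(\frac{\fint_{P^+}U_+}{\inf_{P^-}U_+}\Bigr)^{q-1}\le D^q .\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:layer}: Porosity of the boundary}\label{sec:layer}

The Gaussian term in \eqref{eq:uniform} allows a curve of nearly minimal action to run close to the boundary, provided that it moves fast. We show that this cannot happen along the whole curve when the endpoints lie in $P^-$ and $P^+$.

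\begin{proposition}\label{prop:porous}
Assume \eqref{eq:uniform}. There is $c=c(n,p,K)\in(0,1)$ such that every cylinder $B\subset\Omega'$ contains a cylinder of radius $c\,r(B)$ that does not meet $\partial\Omega$.
\end{proposition}

\begin{proof}
All conditions are invariant under translations and parabolic dilations. We may thus take $B=B(0,\Gamma)$, where $\Gamma=\Gamma(n,p,K)\ge4$ is fixed below. Let $P=B(0,1)$. If one of the open sets $P^\pm$ misses $\Omega$, it also misses $\partial\Omega$, and we are done.

Otherwise, choose $z\in P^-\cap\Omega$ and $w\in P^+\cap\Omega$, so that $4<t_w-t_z<8$. By \eqref{eq:uniform}, $k_\Omega(z,w)<\infty$. Let $\gamma$ be a curve in $\Omega$ from $z$ to $w$ with action at most $k_\Omega(z,w)+1$. The action of each subarc then exceeds the $k_\Omega$-distance between its endpoints by at most $1$.

For $0<h\le1$, let $S(h)$ be the action of $\gamma$ on $[t_z+h,t_w-h]$. Put
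\[
\beta=\frac{p'}{2p},\qquad H=2+\sup_{0<h\le1}h^\beta S(h)<\infty .
\]
We shall bound $H$ in terms of $p$ and $K$. In the rest of this proof, $D$ and the implicit constants depend only on $p$.

By H\"older's inequality on dyadic intervals,
\begin{equation}\label{eq:displacement}
\int_{t_z}^{t_z+h}|\gamma'|+\int_{t_w-h}^{t_w}|\gamma'|\lesssim\sum_{j\ge1}(2^{-j}h)^{1/p}S(2^{-j}h)^{1/p'}\lesssim(Hh^\beta)^{1/p'}.
\end{equation}
Let $h\le h_0:=H^{-1/\beta}$. There are points $z'$ and $w'$ on the curve, with times in $[t_z+h/2,t_z+h]$ and $[t_w-h,t_w-h/2]$ respectively, at which
\[
\delta_\Omega^{-p}\le2S(h/2)/h\lesssim Hh^{-1-\beta}\le h^{-1-2\beta}.
\]
By \eqref{eq:displacement}, both points lie in $B(0,D_3)$ for some $D_3=D_3(p)\ge1$. Moreover, $2\le t_{w'}-t_{z'}\le8$. If $\Gamma\ge2D_3$, the straight segment gives $k_{\Omega'}(z',w')\lesssim1$. Hence \eqref{eq:uniform} implies
\[
S(h)\le k_\Omega(z',w')+1\lesssim K(1+\log(1/h)),\qquad0<h\le h_0 .
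\]
For $h_0\le h\le1$ we have $S(h)\le S(h_0)\lesssim K(1+\log H)$. The two estimates give $H\lesssim K(1+\log H)$. Therefore $H\le H_0$ for some $H_0=H_0(p,K)$, which does not depend on $\Gamma$.

Since $S(1)\le H_0$, the curve contains a point $\zeta$ with $\delta_\Omega(\zeta)^p\ge1/H_0$. By \eqref{eq:displacement} with $h=1$ and H\"older's inequality on the remaining interval, the whole curve lies in $B(0,DH_0)$. For $\Gamma$ large enough, $B(\zeta,H_0^{-1/p})\subset\Omega\cap B$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
We first show that, for some $\alpha>0$,
\begin{equation}\label{eq:aikawa}
\int_{B\cap\Omega}(r(B)/\delta_\Omega)^\alpha\lesssim|B|\qquad\text{whenever }4B\subset\Omega' .
\end{equation}
This is a standard consequence of porosity. Normalize $r(B)=1$, and put
\[
Z=\partial\Omega\cap2B,\qquad b=c/4,\qquad V_j=\{\zeta:\dist_d(\zeta,Z)<b^j\},\quad j\ge0 .
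\]
Let $\{\zeta_i\}$ be a maximal $b^j$-separated subset of $Z$. The cylinders $B(\zeta_i,b^j/2)$ are disjoint and lie in $V_j\cap\Omega'$, while the cylinders $B(\zeta_i,2b^j)$ cover $V_j$. By Proposition \ref{prop:porous}, $B(\zeta_i,b^j/2)$ contains a cylinder $Q_i$ of radius $2b^{j+1}$ that misses $\partial\Omega$. Then $\frac12Q_i$ misses $V_{j+1}$, and so
\[
|V_{j+1}|\le\bigl(1-(c/8)^\nu\bigr)|V_j| .
\]
Since $V_0\subset3B$ and $\{\zeta\in B\cap\Omega:\delta_\Omega(\zeta)<b^j\}\subset V_j$, estimate \eqref{eq:aikawa} follows.

Now let $\mu=\min(\delta_{\Omega'},r(R))$. By the five covering lemma, $R\cap\Omega$ is covered by cylinders $B_i=B(z_i,\mu(z_i)/4)$, with $z_i\in R\cap\Omega$, such that the cylinders $\frac15B_i$ are disjoint. We have $4B_i\subset\Omega'$, $B_i\subset2R$, and $\mu\le5r(B_i)$ on $B_i$. Summing \eqref{eq:aikawa} over $i$ completes the proof.
\end{proof}

\section{The necessity of the geometric condition}\label{sec:necessity}

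As in \cite{Jones} and \cite{MOS}, the distance itself serves as a test function. Here its membership in $\pbmo$ follows directly from the triangle inequality.

\begin{lemma}\label{lem:necessity}
The first condition of Theorem \ref{thm:extension} implies \eqref{eq:uniform} with $K=D(n,p)C$.
\end{lemma}

\begin{proof}
Let $z,w\in\Omega$. We may assume that $k_{\Omega'}(z,w)<\infty$. For $T>0$, put $f=\min(k_\Omega(z,\cdot),T)$. By \eqref{eq:triangle},
\[
f(\zeta')\le f(\zeta)+k_\Omega(\zeta,\zeta'),\qquad\zeta,\zeta'\in\Omega .
\]
Thus \eqref{eq:ten} gives $\sup_{P^+}f\le\inf_{P^-}f+10$ for every $P$ admissible in $\Omega$, and (F2) gives $\no{f}_{\pbmo(\Omega)}\lesssim1$. Let $F$ be an extension with $\no{F}_{\pbmo(\Omega')}\lesssim C$. By (F1), $[e^{-\varepsilon F}]_{2,\Omega'}\le D_0$ for some $\varepsilon\sim1/C$.

Let $(P_1,\dots,P_N)$ be the chain from $z$ to $w$ given by Lemma \ref{lem:curve} in $\Omega'$. Set
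\[
\rho_1=\tfrac12\min(r(P_1),\delta_\Omega(z)),\qquad\rho_2=\tfrac12\min(r(P_N),\delta_\Omega(w)).
\]
Then $X^+(z,\rho_1)\subset P_1^-\cap\Omega$ and $X^-(w,\rho_2)\subset P_N^+\cap\Omega$. By \eqref{eq:local}, $f\le D$ on the first set and $f\ge f(w)-D$ on the second. Hence \eqref{eq:chain} gives
\[
\frac1{16}\Bigl(\frac{\rho_1\rho_2}{r(P_1)r(P_N)}\Bigr)^\nu e^{\varepsilon(f(w)-2D)}\le(16D_0)^N .
\]
Recall that $N\lesssim1+k_{\Omega'}(z,w)$ and $r(P_j)^p\le t_w-t_z$. Taking logarithms bounds $f(w)$ by the right-hand side of \eqref{eq:uniform} with $K=DC$. We conclude by letting $T\to\infty$.
\end{proof}

\section{Examples of domains}\label{sec:examples}

In this section $\Omega'$ is the smallest slab containing $\Omega$, and we use \eqref{eq:uniform} with $G$ in place of $k_{\Omega'}$.

\subsection*{Example 1: Product domains}
Let $O\subsetneq\R^n$ be a domain and $\delta_O=\dist(\cdot,O^c)$. Let $I=(0,(\diam O)^p)$ if $O$ is bounded and $I=\R$ otherwise. Then $O\times I$ is an extension domain if and only if $O$ is uniform.

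Indeed, by Young's inequality the action of $\gamma$ dominates its quasihyperbolic length $\int|\gamma'|/\delta_O(\gamma)$. Applying \eqref{eq:uniform} on a time interval of length $(|x-y|/3)^p$ in the middle of $I$ gives the bound \eqref{eq:GO}.

Conversely, let $O$ be uniform. Given $z$ and $w$, put $\tau=t_w-t_z>0$ and $\rho=c(\tau/(1+G(z,w)))^{1/p}$ with $c$ small. Choose $x'$ with $|x'-x_z|\le\rho$ and $\delta_O(x')\gtrsim\rho$, and join $x_z$ to $x'$ and $x'$ to $x_w$ by uniform curves. Traverse this path with speed $\mu^{1-p}$, where $\mu=\min(\delta_O,\rho)$. This takes time at most $D\rho^{p-1}(|x_w-x_z|+\rho)\le\tau$, and we spend the remaining time at $x'$. The ends of $I$ contribute at most twice the logarithm in \eqref{eq:uniform} to the action. The rest of the action is at most a constant times
\[
\int\frac{ds}{\mu}+\frac{\tau}{\rho^p}\lesssim1+G(z,w)+\log\Bigl(1+\frac{\rho}{\min(\delta_O(x_z),\delta_O(x_w))}\Bigr).
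\]

\subsection*{Example 2: Graphical domains}
Let $\Psi$ be a $d$-bi-Lipschitz bijection of $\R^{n+1}$ that preserves the time coordinate. Join the images of the points in \eqref{eq:nodes} by segments. If $\kappa$ is small, each segment has bounded action in $\Psi(\Omega)$. Thus $1+k_\Omega$, $1+G$ and $\delta_\Omega$ are preserved up to constants, and $\Psi$ maps extension domains to extension domains. Starting from a half space, we see that $\{x_1>\psi(x_2,\dots,x_n,t)\}$ is an extension domain whenever $\psi$ is Lipschitz with respect to $d$.

\subsection*{Example 3: A slanted strip}
The vertical strip $(-1,1)\times\R$ is not an extension domain, since $k_\Omega((0,0),(0,\tau))\ge\tau$. For this strip, the construction of Example 1 with $\min(\rho,c)$ in place of $\rho$ gives \eqref{eq:uniform} with an additional term $D(t_w-t_z)$.

Let now $\Omega=\{(x,t):|x-t|<1\}$. We have $\delta_\Omega(x,t)\sim1-|x-t|$, and replacing $\gamma(\tau)$ by $\gamma(\tau)+\tau$ gives the same estimate in $\Omega$. Here $|x_w-x_z|\ge t_w-t_z-2$, so the additional term is at most $D(1+G(z,w))$. Hence $\Omega$ is an extension domain. It is not one for time-symmetric parabolic BMO: the function $t$ belongs to that class on $\Omega$, but its averages over unit cylinders grow faster than logarithmically.

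\subsection*{Example 4: An obstacle that disappears}
Let $\Omega$ be the complement of $\{|x|\le1\}\times[-1,0]$. Take $z=(0,-2)$ and $w=(0,h)$ with $h>0$ small. Every curve from $z$ to $w$ has $|\gamma(0)|>1$, so $k_\Omega(z,w)\ge h^{1-p'}$. The right-hand side of \eqref{eq:uniform} is only of order $\log(1/h)$, and $\Omega$ is not an extension domain.

\subsection*{Example 5: The classical distance formula fails in the whole space time}
In the stationary setting, the distance from $f$ to $L^\infty$ is comparable to $\inf\{\lambda:e^{-f/\lambda}\in A_2\}$ \cite{GJ}. Consider $f(x,t)=x_1-t$ on $\R^{n+1}$. By Young's inequality, $f(w)-f(z)\le G(z,w)$ for $t_z<t_w$. Hence $e^{-f/\lambda}\in A_2^+$ for every $\lambda>0$, and the analogous infimum is zero.

On the other hand, let $z\in B(0,1)$ and $w\in B((2Te_1,T),1)$ with $T$ large. Then $f(w)-f(z)\ge T-4$ and $G(z,w)\lesssim T$. Taking $R=B(0,4T)$ and letting $T\to\infty$ shows that $J_\lambda(f;\R^{n+1},\R^{n+1})=\infty$ for all small $\lambda$. By \eqref{eq:GJ}, $f$ has positive distance to $L^\infty$ in $\pbmo(\R^{n+1})$.

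\end{document}
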